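# A short proof of the observational equivalence theorem for linear rational expectations models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Al-Sadoon and Zwiernik described by finitely many equations the linear rational expectations models that are observationally equivalent to a given one. They showed that these models form a manifold, and computed its dimension at every point and generically. We give a short, self-contained proof under the same hypotheses. The equations and the dimension come from polynomial division. The generic dimension comes from one example in which a Hankel submatrix is a permutation matrix.

## 1. The theorem

### Setting

The definitions are those of [AZ]. Fix integers $n,m\ge1$ and $\kappa,\lambda\ge0$. All coefficients are real, and a prime denotes transposition. Let $\mathbb D$ be the open unit disk, $\mathbb T$ the unit circle and $O_m$ the orthogonal group.

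We identify a function in $L^2(\mathbb T)$ with its series in powers of $z$. The parts with nonnegative and negative powers are $[\,\cdot\,]_+$ and $[\,\cdot\,]_-$. For a rational matrix $C$, put $C^*(z)=C(1/z)'$.

Let $\Omega$ be the vector space of pairs

$$B=\sum_{i=-\lambda}^{\kappa}B_iz^i,\qquad A=\sum_{j=0}^{\kappa}A_jz^j,\qquad B_i\in\mathbb R^{n\times n},\quad A_j\in\mathbb R^{n\times m}.$$

Bold letters denote block rows of coefficients: $\mathbf B=[B_{-\lambda}\cdots B_\kappa]$ and $\mathbf A=[A_0\cdots A_\kappa]$. The pair $(B,A)$ represents the model

$$\sum_{i=-\lambda}^{\kappa}B_i\,E_tY_{t-i}=\sum_{j=0}^{\kappa}A_j\varepsilon_{t-j}.$$

Here $\varepsilon$ is a martingale difference sequence with covariance $I_m$, and $E_t$ is expectation given $\varepsilon_t,\varepsilon_{t-1},\dots$. Solutions have the form $Y_t=\sum_{j\ge0}C_j\varepsilon_{t-j}$ with $\sum\|C_j\|^2<\infty$. The *transfer function* of a solution is $C=\sum_{j\ge0}C_jz^j$.

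Set $C_j=0$ for $j<0$. Then $E_tY_{t-i}=\sum_{j\ge0}C_{j-i}\varepsilon_{t-j}$. Comparing the coefficients of the orthonormal shocks shows that the model is equivalent to

$$[BC]_+=A. \tag{1}$$

Let $\mathcal B$ be the set of those $B$ that have a *canonical Wiener–Hopf factorization* $B=FM$. This means that:

- $F$ is a polynomial in $z^{-1}$, invertible for $|z|\ge1$, with $F(\infty)=I_n$;
- $M$ is a polynomial in $z$, invertible for $|z|\le1$.

Put $\Omega^{EU}=\{(B,A)\in\Omega:B\in\mathcal B\}$. Each of these models has a unique transfer function, which is rational with no poles in $\overline{\mathbb D}$ (Lemma 1). Two models are *observationally equivalent* if their transfer functions satisfy $\tilde C\tilde C^*=CC^*$.

The set $\Omega^{EUI}\subset\Omega^{EU}$ is defined by $\operatorname{rank}C(z)=m$ for all $z\in\mathbb D$. Its subset $\Omega^{EUI0}$ is defined by requiring $C_0$ to be *canonical quasi-lower triangular* (CQLT). This means that the first nonzero entry of column $j$ is positive and lies in row $i_j$, where $i_1<\dots<i_m$.

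Given $C$, write

$$G(z)=C(1/z)-C_0=D(z)^{-1}E(z),$$

where the polynomial matrices $D,E$ are *left prime*: $[D(z)\ E(z)]$ has rank $n$ for every $z\in\mathbb C$. The *McMillan degree* of $G$ is $\delta=\deg\det D$. Finally, define block matrices with block rows indexed by $-\lambda\le i\le\kappa$,

$$T=(C_{j-i})_{i;\ 0\le j\le\kappa},\qquad H=(C_{\kappa+j-i})_{i;\ 1\le j\le n\kappa},$$

and put

$$P(V)=\begin{bmatrix}-T&-H\\ I_{\kappa+1}\otimes V'&0\end{bmatrix},\qquad K_V=\{(\tilde B,\tilde A)\in\Omega:[\tilde{\mathbf B}\ \tilde{\mathbf A}]\,P(V)=0\}.$$

After vectorization, $K_V$ is the space $\ker(P(V)'\otimes I_n)$ used in [AZ].

### Statement

**Theorem** (Al-Sadoon and Zwiernik [AZ, Theorems 4 and 5]). *Let $(B,A)\in\Omega^{EUI}$, and let $\mathcal E$ be its observational equivalence class in $\Omega^{EUI}$.*

1. *A model in $\Omega^{EUI}$ belongs to $\mathcal E$ if and only if it belongs to $K_V$ for some $V\in O_m$.*
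2. *$\mathcal E=\Omega^{EU}\cap\bigcup_{V\in O_m}K_V$.*
3. *$\mathcal E$ is a differentiable manifold of dimension*
$$\tfrac12m(m-1)+n^2(\kappa+\lambda+1)-n\delta\ \ge\ \tfrac12m(m-1)+n^2(\lambda+1).$$
*Equality holds for all $(B,A)$ in a relatively open, dense subset of $\Omega^{EUI}$.*

*The same statements hold with $\Omega^{EUI0}$ in place of $\Omega^{EUI}$, with $\{I_m\}$ in place of $O_m$, and with the term $\frac12m(m-1)$ removed.*

## 2. Previous work and what is new

This theorem is the central result of [AZ], and the identification criteria of that paper are deduced from it. It extends the classical theory of VARMA models, the case $\lambda=0$ [Ha, HD, ADFK], using Onatski's Wiener–Hopf solution method [On]. The proof in [AZ] is the only one I know.

That proof imports the uniqueness of spectral factors from [BF], the continuity of Wiener–Hopf factors from [CG], and realization theory from [HD]. Its longest part is the genericity statement, for which it introduces four conditions: simple determinantal zeros, a nonsingular leading coefficient, strict invertibility and left primeness. It proves openness and density condition by condition, using a zero-splitting perturbation from [ADFK] and a continuity theorem for null spaces from [GLR]. A further argument by contradiction derives $\operatorname{rank}H=n\kappa$ from the four conditions.

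The contribution here is a simpler proof.

- **Genericity** follows by evaluating one minor of $H$ on one example (Lemma 4). The example need not satisfy the invertibility assumption, so it can be a chain of pure delays. No zeros or null spaces are tracked, and no primeness is established.
- **The finite equations, the rank formula and the bound $\delta\le n\kappa$** are all read off from one linear map on row polynomials (Lemma 3).
- **None of the imported results is assumed.** Beyond elementary algebra and analysis, the proof uses only the inverse function theorem.

The proof also gives three refinements. The class $\mathcal E$ is an embedded copy of $U\times O_m$, with $U$ open in a vector space. The models with non-generic dimension form a Lebesgue null set in $\Omega$. An explicit determinant in the responses to the first shock certifies the generic dimension.

Several ingredients are known, and are reproved for completeness. The coordinates in Lemma 1, truncation by clearing denominators, and the dilation $z\mapsto\rho z$ occur in [AZ]. The solution formula is Onatski's. Linearizing the product $FM$ is familiar from Newton's method for factorization [BH]. Lemma 2 is the standard uniqueness argument, as in [EL]. The polynomial view of Hankel maps goes back to Kalman and Fuhrmann [Fu]. Proving genericity by exhibiting one nonzero minor is a standard device in control theory [Wo].

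## 3. Two preliminary lemmas

**Lemma 1 (coordinates).** *Let $\Theta$ be the set of triples $(F,M,N)$, where $F,M$ are as in the definition of $\mathcal B$, with degrees at most $\lambda$ in $z^{-1}$ and $\kappa$ in $z$ respectively, and $N$ is an $n\times m$ polynomial of degree at most $\kappa$. Then $\mathcal B$ is open, and*

$$(F,M,N)\longmapsto(B,A)=(FM,[FN]_+)$$

*is a diffeomorphism of $\Theta$ onto $\Omega^{EU}$. The unique solution of (1) is $C=M^{-1}N$. In particular, each $C_j$ is a smooth function on $\Omega^{EU}$.*

*Proof.* The series $F^{\pm1}$ have no positive powers, and $M^{\pm1}$ have no negative powers. For $B=FM\in\mathcal B$, the identities $M=F^{-1}B$ and $F=BM^{-1}$ therefore give the stated degree bounds.

Invertibility of $F(1/z)$ and $M(z)$ on the compact set $\overline{\mathbb D}$ is an open condition. So the pairs $(F,M)$ form an open subset of an affine space of dimension $n^2(\kappa+\lambda+1)$. This is also the number of coefficients of $B$.

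Let $(F,M)$ and $(\tilde F,\tilde M)$ be two such pairs. If $X$ has only negative powers and $Y$ has only nonnegative powers, then

$$X\tilde M+FY=0\ \Longrightarrow\ F^{-1}X=-Y\tilde M^{-1}\ \Longrightarrow\ X=Y=0,$$

because the two sides of the middle equation have no power in common. Taking $X=\tilde F-F$ and $Y=\tilde M-M$ shows that $(F,M)\mapsto FM$ is injective. Taking $\tilde M=M$ shows that its derivative is injective. By the inverse function theorem, its image $\mathcal B$ is open and it is a diffeomorphism onto $\mathcal B$.

Write $F=I+\sum_{k\ge1}F_kz^{-k}$. The equation $A=[FN]_+$ reads $A_j=N_j+\sum_{k\ge1}F_kN_{j+k}$. Back substitution solves it uniquely for $N$, with coefficients polynomial in those of $F$ and $A$. This proves the diffeomorphism claim.

Finally, (1) says that $F(MC-N)$ has only negative powers. Equivalently, $MC-N$ has only negative powers. Since $MC-N$ has no negative powers, (1) is equivalent to $MC=N$. ∎

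We use the following observation twice, the second time in transposed form.

> **Pole principle.** If a rational matrix $K$ is analytic and of full column rank at $a$, and $y$ is a rational matrix with $Ky$ analytic at $a$, then $y$ is analytic at $a$.

To see this, choose rows of $K$ that form a square matrix invertible at $a$, and solve for $y$.

**Lemma 2 (spectral factors).** *Let $C,\tilde C$ be rational $n\times m$ matrices, analytic and of rank $m$ throughout $\mathbb D$. If $\tilde C\tilde C^*=CC^*$, then $\tilde C=CV$ for some $V\in O_m$.*

*Proof.* Both matrices have rational left inverses. Choose $L$ with $L\tilde C=I$, and put $V=C^*L^*$. Then $CV=\tilde C\tilde C^*L^*=\tilde C$. Cancelling $C$ and $C^*$ in $CVV^*C^*=CC^*$ gives $VV^*=I$, and hence $\tilde CV^*=C$.

By the pole principle, neither $V$ nor $V^*$ has a pole in $\mathbb D$. Thus $V$ has no pole off $\mathbb T$, even at infinity. On $\mathbb T$ it is unitary wherever it is defined, so it is bounded and has no pole there either. A rational function with no poles on the Riemann sphere is constant. ∎

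## 4. The Hankel matrix

**Lemma 3 (division).** *Let $(B,A)\in\Omega^{EU}$. Then $\operatorname{rank}H=\delta\le n\kappa$. Moreover, for a row vector $b=\sum_{i=-\lambda}^\kappa b_iz^i$, the series $[bC]_+$ is a polynomial of degree at most $\kappa$ if and only if $\mathbf bH=0$.*

*Proof.* On $\mathcal P=\mathbb R[z]^{1\times n}$, consider the real linear map

$$\Gamma x=[xG]_-.$$

Its kernel consists of those $x$ for which $xG$ is a polynomial. We make three observations.

**(a) $\Gamma$ has rank $\delta$.** Put $y=xD^{-1}$, so that $y[D\ E]=[x\ \ xG]$. By the pole principle, $xG$ is a polynomial if and only if $y$ is. Thus $\ker\Gamma=\mathcal PD$.

Euclid's algorithm on the rows of $D$ makes $D$ upper triangular without changing $\mathcal PD$ or $\deg\det D$. Dividing successively by the diagonal entries, we see that each class in $\mathcal P/\mathcal PD$ has a unique representative with $\deg x_r<\deg D_{rr}$ for all $r$. So the quotient has dimension $\sum_r\deg D_{rr}=\delta$.

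**(b) The rows of degree less than $\kappa$ already give the whole image of $\Gamma$.** The polynomial $\hat M=z^\kappa M(1/z)$ has degree $\kappa$ and invertible leading coefficient $M_0$. Division with remainder gives $x=q\hat M+s$ with $\deg s<\kappa$. Since $\hat MG=z^\kappa N(1/z)-\hat MC_0$ is a polynomial, $\Gamma x=\Gamma s$. In particular, $\delta\le n\kappa$.

**(c) If the coefficients of $z^{-1},\dots,z^{-n\kappa}$ in $\Gamma x$ vanish, then $\Gamma x=0$.** Let $d=\det D$. Since $dG$ is a polynomial, so is $d\,\Gamma x=x(dG)-d[xG]_+$. But $\deg d=\delta\le n\kappa$, so under the hypothesis $d\,\Gamma x$ has only negative powers. It is therefore zero.

Now put $x=z^\kappa b(1/z)$. As $b$ varies, $x$ runs through all rows of degree at most $\kappa+\lambda$. For $j\ge1$, the sum

$$\sum_{i=-\lambda}^{\kappa}b_iC_{\kappa+j-i}$$

is both the coefficient of $z^{-j}$ in $\Gamma x$ and the coefficient of $z^{\kappa+j}$ in $bC$. For $j\le n\kappa$, it is also the $j$th block of $\mathbf bH$. By (c),

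$$\mathbf bH=0\iff\Gamma x=0\iff[bC]_+\text{ is a polynomial of degree at most }\kappa.$$

The maps $b\mapsto\mathbf bH$ and $b\mapsto\Gamma x$ thus have the same kernel, and hence the same rank. By (a) and (b), this rank is $\delta$. ∎

Take the last $\kappa$ block rows of $H$ and the first column of each block column. The determinant of this $n\kappa\times n\kappa$ submatrix is

$$\Delta=\det\big[(C_{\kappa+j-i})_{r1}\big]_{(i,r),\,j}\qquad(1\le i\le\kappa,\quad 1\le r\le n,\quad 1\le j\le n\kappa).$$

Set $\Delta=1$ if $\kappa=0$. By Lemma 3, $\Delta\ne0$ implies $\delta=n\kappa$.

**Lemma 4 (one example suffices).** *The condition $\Delta\ne0$ defines a relatively open, dense subset of $\Omega^{EUI}$, and also of $\Omega^{EUI0}$. It holds almost everywhere in $\Omega^{EU}$.*

*Proof.* Assume $\kappa\ge1$, and use the coordinates of Lemma 1. Openness follows from the continuity of $\Delta$.

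Fix $F$, $M_0$ and $N_0$. This fixes $C_0=M_0^{-1}N_0$. The recursion

$$C_j=M_0^{-1}\Big(N_j-\sum_{k=1}^{\kappa}M_kC_{j-k}\Big)$$

shows that $\Delta$ is a polynomial in the entries of $M_1,\dots,M_\kappa,N_1,\dots,N_\kappa$. We claim that this polynomial is not zero.

Let $e_1,\dots,e_n$ be the standard basis of $\mathbb R^n$, and let $u=(1,0,\dots,0)\in\mathbb R^{1\times m}$. Let $J$ be the shift with $Je_r=e_{r+1}$ for $r<n$ and $Je_n=0$. Take

$$M^\circ=M_0(I-z^\kappa J),\qquad C^\circ=C_0+\sum_{r=1}^nz^{r\kappa}e_ru.$$

The product telescopes:

$$N^\circ:=M^\circ C^\circ=M^\circ C_0+z^\kappa M_0e_1u.$$

So $M^\circ$ and $N^\circ$ have degree at most $\kappa$ and the prescribed constant terms. The entry $(C^\circ_{\kappa+j-i})_{r1}$ is $1$ if $j=(r-1)\kappa+i$, and $0$ otherwise. The matrix defining $\Delta$ is thus a permutation matrix, which proves the claim.

The zero set of a nonzero polynomial has measure zero, and in particular has empty interior. Fubini's theorem and Lemma 1 now give the almost-everywhere statement.

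For density, start at a point of $\Omega^{EUI}$, so that $N$ has rank $m$ on $\mathbb D$. Replace $N(z)$ by $N(\rho z)$, with $\rho<1$ close to $1$. Now $M$ and $N$ both have full column rank on the compact set $\overline{\mathbb D}$, and this persists under small perturbations. By the claim, an arbitrarily small change in their nonconstant coefficients makes $\Delta\ne0$. Neither step changes $C_0$, so density in $\Omega^{EUI0}$ follows too. ∎

## 5. Proof of the theorem

**Parts 1 and 2.** Let $(\tilde B,\tilde A)\in\Omega^{EU}$ have transfer function $\tilde C$. It belongs to $\mathcal E$ if and only if $\tilde C=CV$ for some $V\in O_m$. Necessity is Lemma 2. Sufficiency holds because $CV$ has rank $m$ on $\mathbb D$ and $(CV)(CV)^*=CC^*$.

The coefficients of $z^0,\dots,z^\kappa$ in $\tilde BC$ form the block row $\tilde{\mathbf B}T$. By Lemma 3, all the higher coefficients vanish if and only if $\tilde{\mathbf B}H=0$. Since (1) has a unique solution, for $V\in O_m$ we get

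$$\begin{aligned}
\tilde C=CV&\iff[\tilde BC]_+=\tilde AV'\\
&\iff\tilde{\mathbf B}T=\tilde{\mathbf A}(I_{\kappa+1}\otimes V')\ \text{ and }\ \tilde{\mathbf B}H=0\\
&\iff(\tilde B,\tilde A)\in K_V.
\end{aligned}\tag{2}$$

This proves part 2, and hence part 1.

**Part 3.** Put $U=\{\tilde B\in\mathcal B:\tilde{\mathbf B}H=0\}$, a set which contains $B$. Each of the $n$ rows of $\tilde{\mathbf B}$ is subject to $\operatorname{rank}H=\delta$ independent linear conditions. As $\mathcal B$ is open, $U$ is an open subset of a vector space of dimension $n^2(\kappa+\lambda+1)-n\delta$.

By (2), the smooth map

$$\Psi:U\times O_m\to\Omega^{EU},\qquad\Psi(\tilde B,V)=(\tilde B,[\tilde BC]_+V)$$

has image $\mathcal E$. Let $L_0$ be a left inverse of $C_0$. The map $(\tilde B,\tilde A)\mapsto(\tilde B,L_0\tilde C_0)$ is smooth on the open set $\Omega^{EU}$, and it sends $\Psi(\tilde B,V)$ to $(\tilde B,V)$. Hence $\Psi$ is an immersion and a homeomorphism onto its image.

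Thus $\mathcal E$ is an embedded submanifold diffeomorphic to $U\times O_m$. Since $\dim O_m=\frac12m(m-1)$, the dimension formula follows. The inequality is $\delta\le n\kappa$, from Lemma 3. Generic equality is Lemma 4.

**The space $\Omega^{EUI0}$.** Suppose that $C_0$ and $C_0V$ are both CQLT, with $V\in O_m$. The index $i_j$ is the least $k$ for which the first $k$ rows have rank $j$, so it is the same for both matrices. In each matrix, rows $i_1,\dots,i_m$ form a lower triangular matrix with positive diagonal. Hence $V$ is lower triangular with positive diagonal. Being orthogonal, it equals $I_m$.

The class in $\Omega^{EUI0}$ therefore consists of exactly those models in $\Omega^{EU}$ with $\tilde C=C$. By (2), it equals $\Omega^{EU}\cap K_{I_m}=\Psi(U\times\{I_m\})$. Lemmas 3 and 4 again give the inequality and generic equality. ∎

**Remark.** The particular generic set used in [AZ] is also covered. Suppose that $(M,N)$ is left prime and that $[B_\kappa\ A_\kappa]=[M_\kappa\ N_\kappa]$ has rank $n$. These are Hannan's conditions [Ha], and they hold on that set. Then $z^\kappa[M(1/z)\ N(1/z)]$ has rank $n$ everywhere, so $(\hat M,\hat MG)$ is left prime. By definition, $\delta=\deg\det\hat M=n\kappa$.

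## 6. Identification under restrictions

The criteria for identifying the whole system [AZ, Theorems 6–9] follow from the embedding $\Psi$, with one correction noted below.

Let $R:\Omega\to\mathbb R^p$ satisfy $R(B,A)=0$. The model $(B,A)\in\Omega^{EUI}$ is *identified* by $R$ if it is the only zero of $R|_{\mathcal E}$. It is *locally identified* if it is an isolated zero.

**Corollary.** *(a) The model is identified if and only if the system*

$$[\mathbf X\ \mathbf Y]P(V)=0,\qquad V'V=I_m,\qquad R(X,Y)=0$$

*has $((B,A),I_m)$ as its only solution in $\Omega^{EU}\times\mathbb R^{m\times m}$.*

*(b) Suppose that $R$ is continuously differentiable. Let $\nu(B,A)$ be the dimension of the space of solutions $((X,Y),W)\in\Omega\times\mathbb R^{m\times m}$ of*

$$[\mathbf X\ \mathbf Y]P(I_m)+[A_0W\cdots A_\kappa W\ \ 0]=0,\qquad W+W'=0,\qquad dR_{(B,A)}(X,Y)=0.$$

*If $\nu(B,A)=0$, the model is locally identified. If $\nu$ is positive and constant on a neighbourhood of $(B,A)$ in $\mathcal E$, it is not.*

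*The same statements hold in $\Omega^{EUI0}$, with $V=I_m$ and $W=0$.*

*Proof.* In (a), the first two equations say that $X\in U$, $V\in O_m$ and $(X,Y)=\Psi(X,V)$. The claim follows because $\Psi$ is a bijection onto $\mathcal E$.

In (b), the first two equations say that $(X,-W)$ is tangent to $U\times O_m$ at $(B,I_m)$ and that $(X,Y)=d\Psi(X,-W)$. Hence $\nu=\dim\ker d(R|_{\mathcal E})$, and the same reasoning applies at every point of $\mathcal E$. If this kernel is zero, $R|_{\mathcal E}$ is locally injective. If its dimension is positive and locally constant, the constant rank theorem shows that the zero set is locally a manifold of positive dimension.

For $\Omega^{EUI0}$, restrict $\Psi$ to $U\times\{I_m\}$. ∎

As worded, the converses in [AZ, Theorems 7 and 9] require $\nu$ to be constant only near $(B,A)$ within the restricted set $\{R=0\}$. That is not sufficient. If $R$ is the squared distance to $(B,A)$, the restricted set is a single point, at which $\nu=\dim\mathcal E>0$, and yet the model is identified. This is why (b) requires constancy along $\mathcal E$. The main theorem is unaffected.
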